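# BUDS: Boundary false discovery rate control under interactive ordering

Claude

*Autonomous unpublished manuscript*

## Abstract

The boundary false discovery rate (bFDR) is the probability that the last discovery on a ranked list is false. Existing finite-sample guarantees for knockoffs require the ranking to be fixed before the signs being tested are seen. We solve the problem in which an analyst builds the ranking interactively, learning from each sign as it is revealed. The local knockoff filter can then have bFDR arbitrarily close to one. We characterize all stopping rules that remain valid: they are exactly the *budgeted stopping* (BUDS) rules, whose stopping probabilities satisfy one pathwise inequality. A single tuning-free rule has regret of order $n^{1/3}$ when signals fade gradually along the correct ordering, and of order $\log n$ when they end abruptly. Both rates are optimal. The first lower bound holds at every regular distribution, even without interaction, and extends to independent $p$-values. The second shows that interaction costs about $\log_2 n$ missed discoveries, with a sharp leading constant.

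*Keywords:* boundary false discovery rate, interactive multiple testing, knockoffs, local false discovery rate, masking, regret

## 1. Introduction

A list of discoveries can be judged by its average member or by its weakest one. The false discovery rate (FDR) of Benjamini & Hochberg (1995) takes the first view, so strong findings can pay for poor ones near the cutoff. The local false discovery rate of Efron et al. (2001) takes the second, but it is usually estimated without a finite-sample guarantee. The bFDR (Soloff et al., 2024; Xiang et al., 2026) connects the two. It is a frequentist error probability, and in a two-groups model it equals the expected local false discovery rate of the last rejection.

We consider hypotheses $H_1,\dots,H_m$, of which those indexed by $\mathcal H_0$ are true. Each has a sign $Y_i\in\{-1,1\}$, with a positive sign pointing to a discovery. All other information is collected in $Z$. For knockoff statistics $W_i$ (Barber & Candès, 2015; Candès et al., 2018), $Y_i$ is the sign of $W_i$ and $Z$ contains the magnitudes and any covariates. For masked $p$-values (Lei & Fithian, 2018), $Y_i=1$ when $p_i<1/2$, and $Z$ contains each $\min(p_i,1-p_i)$.

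Which hypotheses are promising is rarely known in advance. Interactive methods let the analyst reveal signs one at a time, starting from the least promising, and refit any model after each step. Lei & Fithian (2018) introduced this protocol, Lei et al. (2021) extended it to general masks and knockoff statistics, and Ren & Candès (2023) developed it for knockoffs with side information. These methods control the FDR, and Duan et al. (2020) control the familywise error rate. To our knowledge, it has remained open whether the bFDR can be controlled in this protocol, and at what cost.

This work answers both questions. Theorem 1 gives a necessary and sufficient condition for a stopping rule to control the bFDR under every interactive ordering. Algorithm 1 satisfies it, and Theorems 2–4 give matching upper and lower rates in two signal regimes.

The closest earlier result is the local knockoff filter of Soloff (2026), which controls the bFDR when the ranking is a function of $Z$. Xiang & Weinstein (2026) give a deterministic counterpart under monotonicity. For $p$-values, the support line procedure of Soloff et al. (2024) has been extended to estimated null proportions (Mostow & Xiang, 2026) and to conformal inference (Gao et al., 2026). None of these treats a ranking that is revised as the tested signs appear. Proposition 1 shows that for the two knockoff filters this restriction is essential.

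## 2. Budgeted stopping rules

### 2.1. The framework

Fix $\alpha\in(0,1/2)$. We make one assumption.

**A1.** Conditional on $Z$ and the non-null signs, the null signs are independent, and each is positive with probability at most $1/2$.

It holds for knockoffs after zero statistics are removed. It also holds for independent $p$-values whose null densities are non-decreasing.

Fix a horizon $n\le m$, usually $n=m$. At step $t=1,\dots,n$, the analyst chooses a hypothesis $I_t$ whose sign is still hidden, and then sees $y_t=Y_{I_t}$. The choice may be any function of $Z$ and $y_1,\dots,y_{t-1}$; private randomness is included in $Z$. Write $a_t=1(y_t=1)$ and $d_t=1-a_t$.

A *rule* is a possibly randomized map from $(y_1,\dots,y_n)$ to $K\in\{1,\dots,n+1\}$, with $y_K=1$ whenever $K\le n$. If $K=n+1$, nothing is rejected. Otherwise we reject
$$\mathcal R=\{i\notin\{I_1,\dots,I_{K-1}\}:Y_i=1\}.$$
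The ranking is the reverse of the order of revelation, so $I_K$ is the last discovery, and
$$\mathrm{bFDR}=\mathbb P(K\le n,\ I_K\in\mathcal H_0).$$
A rule with horizon $n$ is *valid* if $\mathrm{bFDR}\le\alpha$ for every $m\ge n$, every model satisfying A1 and every analyst.

In this notation, the filter of Soloff (2026) is as follows. Let $S_k=\sum_{t>n-k}(d_t-\alpha a_t)$ for $k=0,\dots,n$, and let $U$ be uniform on $(0,1)$. The filter keeps the positive signs among the top $\hat k$ ranks, where
$$\hat k=\min\{k:S_k\le\min_jS_j+U\}.$$
The filter of Xiang & Weinstein (2026) uses the condition $S_k<\min_jS_j+1$ instead.

**Proposition 1.** *For each $\epsilon>0$, there are a model satisfying A1 with $m=n$ and an analyst for which both filters have $\mathrm{bFDR}\ge1-\epsilon$.*

All proofs are in the Appendix.

### 2.2. Boundary false discovery rate control

A *stopping rule* decides whether $K=t$ without looking beyond $y_t$. It is described by its *stakes*
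$$w_t=w_t(y_1,\dots,y_{t-1})=\mathbb P(K=t\mid y_1,\dots,y_{t-1},y_t=1),$$
which satisfy $\sum_tw_ta_t\le1$ for every sign sequence. Conversely, any nonnegative stakes with this property are implemented by
$$K=\min\Big\{t:\sum_{s\le t}w_sa_s\ge U\Big\}.$$
Here $U$ is an independent uniform variable hidden from the analyst, and $K=n+1$ if the set is empty.

**Theorem 1.** *A stopping rule is valid if and only if there are functions $\beta_t=\beta_t(y_1,\dots,y_{t-1})\in[0,w_t]$ such that, for every sign sequence,*
$$\sum_{t=1}^n\{(w_t-\beta_t)a_t+\beta_td_t\}\le\alpha.\tag{1}$$
*In particular, the rule is valid if, for every sign sequence,*
$$\sum_{t=1}^nw_td_t\le\alpha.\tag{2}$$
*Both conditions remain sufficient if $w_t$ and $\beta_t$ also depend on $Z$.*

Under (2), a positive sign turns the stake into stopping probability, while a negative sign charges it to a budget of size $\alpha$. The analyst may therefore choose the stakes as well as the ordering.

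This accounting resembles alpha-investing (Foster & Stine, 2008). Its proof exchanges a positive null sign for a negative one, as in Barber & Candès (2015) and Soloff (2026). The converse is a superhedging argument of the kind developed by Shafer & Vovk (2019).

*Remark 1.* Condition (1) forces $w_t\le2\alpha<1$. Hence the only valid deterministic stopping rule never rejects.

### 2.3. Adding false discovery rate control

The bFDR concerns one hypothesis, but a guarantee for the whole list can be added. After stopping at $K\le n$, let $N$ be the number of negative signs still hidden.

**Proposition 2.** *Assume A1 and let $K$ be a valid stopping rule. Report $\mathcal R$ if $(1+N)/|\mathcal R|\le q/(1+\alpha)$, and report nothing otherwise. Then $\mathrm{bFDR}\le\alpha$ and $\mathrm{FDR}\le q$.*

## 3. Implementation

### 3.1. Guidance on choosing stakes

Stakes should be negligible while negative signs are common, and should grow once there are fewer than $\alpha$ negative signs per positive one. We obtain this behaviour from accounts that compound with the signs and receive small deposits. Such recursions are familiar from change detection (Roberts, 1966; Shin et al., 2024). Here the account balance is itself the stake, and (2) follows from a telescoping sum.

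Regular deposits would have to be tiny, which would slow the rule by a logarithmic factor. We therefore fund the main account only after a block of favourable signs. A second account reacts to long positive runs.

### 3.2. A default rule

Set
$$\theta=n^{-1/3},\quad \ell=\lceil n^{2/3}\rceil,\quad \eta=\frac{\alpha\theta}2,\quad \delta=\frac{\eta}{2n^4},\quad x_t=(\alpha-\eta)a_t-d_t.$$
Divide the steps into consecutive blocks of length $\ell$. Call a complete block *favourable* if its $x_t$ have a nonnegative sum.

**Algorithm 1.** BUDS.

> Draw $U$ uniformly on $(0,1)$, and set $A_1=B_1=M_0=0$.
>
> For $t=1,\dots,n$:
>
> 1. The analyst chooses $I_t$, and $y_t$ is revealed.
> 2. Set $M_t=M_{t-1}+(A_t+B_t)a_t$. If $M_t\ge U$, return $K=t$.
> 3. If step $t$ completes the $j$th favourable block, set $\delta_t=\theta\eta/\{2j(j+1)\}$. Otherwise set $\delta_t=0$.
> 4. Set $A_{t+1}=(1+\theta x_t)A_t+\delta_t$ and $B_{t+1}=(1+x_t)B_t+\delta$.
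>
> Return $K=n+1$.

**Proposition 3.** *Algorithm 1 satisfies (2), and is therefore valid.*

## 4. Example 1: a gradual transition

### 4.1. Problem setup

Let $m=n$. Let $\lambda:[0,1]\to(0,1]$ be continuously differentiable, with $-\kappa_2\le\lambda'\le-\kappa_1<0$ and $\lambda(\tau)=\alpha$ for some $\tau\in(0,1)$. Put $\lambda_i=\lambda(i/n)$.

Independently across $i$, hypothesis $i$ is null with probability $2\lambda_i/(1+\lambda_i)$. Null signs are fair and non-null signs are positive. Then $\mathbb P(Y_i=1)=1/(1+\lambda_i)$, and $\lambda_i$ is the local false discovery rate of a positive sign. The labels $i$ record the correct ordering, which the analyst must learn.

Following Soloff et al. (2024), we use the loss $|\mathcal R\cap\mathcal H_0|-\alpha|\mathcal R|$, without dividing by $n$. The Bayes rule rejects the positive signs with $\lambda_i\le\alpha$. The *regret* is the excess expected loss over that rule. It equals the expected sum of $|\lambda_i-\alpha|$ over the hypotheses on which the two rules disagree.

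### 4.2. Performance of the procedure

The first result does not need this particular model. Define
$$\mu_t=\mathbb E(\alpha a_t-d_t\mid Z,y_1,\dots,y_{t-1}).$$

**Theorem 2.** *Suppose there are fixed $t^*\in\{1,\dots,n\}$, $b\ge0$ and $\kappa>0$ such that, almost surely,*
$$\mu_t\le-\kappa(t^*-t)/n\quad(t\le t^*-b),\qquad \mu_t\ge\kappa(t-t^*)/n\quad(t\ge t^*+b).\tag{3}$$
*Then Algorithm 1 satisfies $\mathbb E(K-t^*)^2\le C(n^{4/3}+b^2)$, where $C$ depends only on $\alpha$ and $\kappa$.*

**Corollary 1.** *In the model of §4.1, suppose that at every step $\lambda_{I_t}$ is within $\varepsilon$ of the largest $\lambda_i$ among the hidden hypotheses. Then Algorithm 1 has regret at most $C(n^{1/3}+n\varepsilon^2)$, where $C$ depends only on $\alpha$ and $\lambda$.*

The term $n\varepsilon^2$ is the cost of learning the ordering. The size of $\varepsilon$ has no effect on validity.

### 4.3. A matching lower bound

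The term $n^{1/3}$ cannot be improved, even by a rule that is given the correct ordering and is designed for the true distribution.

**Theorem 3.**

*(i) In the model of §4.1, take $I_t=t$. Consider any rule that controls the bFDR at level $\alpha$ under A1 for this one ordering. The rule may depend on $\lambda$ and need not be a stopping rule. Its regret is at least $cn^{1/3}$ for all large $n$.*

*(ii) Let $p_1,\dots,p_n$ follow the independent two-groups model with uniform nulls, null proportion $\pi_0\in(0,1)$ and non-increasing marginal density $f$. Write $\mathrm{lfdr}=\pi_0/f$. Suppose that $\mathrm{lfdr}(\tau)=\alpha$ for some $\tau\in(0,1)$, and that $f$ is continuously differentiable near $\tau$ with $f'(\tau)<0$. Consider any procedure satisfying*
$$\mathbb E\max_{i\in\mathcal R}\mathrm{lfdr}(p_i)\le\alpha,\qquad \max\emptyset=0,$$
*in every two-groups model with uniform nulls and non-increasing density. Its regret under $f$ is at least $cn^{1/3}$ for all large $n$.*

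*In both parts, $c>0$ and the threshold on $n$ depend only on $\alpha$ and the given model.*

Part (i) and Corollary 1 show that allowing interaction costs nothing in rate. Part (ii) shows that the regret $n^{-2/3}$ per hypothesis obtained by Soloff et al. (2024) is optimal at every such distribution. Fitting a correct parametric model cannot improve the rate while the guarantee is retained. The proof is a two-point argument in the spirit of Brown & Low (1996).

## 5. Example 2: an abrupt transition

### 5.1. Problem setup

Under $\mathbb P_\nu$, $\nu\in\{0,\dots,n\}$, the first $\nu$ hypotheses revealed are null with fair signs. The other $n-\nu$ are non-null with positive signs. The ideal choice is $K=\nu+1$, and a rule misses $(K-\nu-1)_+$ signals.

The filter of Soloff (2026) misses fewer than $1/\alpha$ signals, because $S_k=-\alpha k$ for $k\le n-\nu$. No rule that tolerates interaction can match this.

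### 5.2. The price of interaction

**Theorem 4.** *Let $n\ge4$.*

*(i) Let $L$ be the largest integer with $L2^L\le n$. For every valid rule, including rules that look at all $n$ signs, some $\nu\le n-L$ satisfies*
$$\mathbb P_\nu(K>\nu+L)\ge1-(2\alpha+4^{-L})^{1/2}.$$

*(ii) Let $L'=\lceil\log_2n+\log_2\log_2n\rceil$. There is a valid stopping rule such that, for every $\nu$,*
$$\mathbb P_\nu(\nu<K\le\nu+L'+\lceil1/\alpha\rceil)\ge1-1/\log_2n.$$

*(iii) Algorithm 1 satisfies $\max_\nu\mathbb E_\nu|K-\nu-1|\le C\log n$, where $C$ depends only on $\alpha$.*

Both $L$ and $L'$ equal $\log_2n+O(\log\log n)$, so parts (i) and (ii) identify the leading constant. The obstruction is that an analyst can wait for a chance run of positive nulls and then place the true signals directly after it.

## 6. Discussion

*Unequal odds.* Suppose that a null sign is at most $r$ times as likely to be positive as negative. The sufficiency proof of Theorem 1 then applies with $d_t$ replaced by $rd_t$. This covers asymmetric masks.

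*Meaning of the guarantee.* The bFDR describes the weakest discovery only when the ranking is sensible. An analyst who ranks a strong hypothesis last makes it uninformative. This is why Theorem 3(i) uses the correct ordering, and why Proposition 2 is a useful supplement. Unlike the protocol of Lei & Fithian (2018), ours does not tell the analyst how many hidden signs are positive.

*What remains open.* The characterization in Theorem 1 covers stopping rules, although the lower bounds cover all rules. We have not determined the optimal constant in the gradual regime. The constants in Algorithm 1 were chosen for a short proof, and we have not studied its performance numerically.

## Appendix. Technical proofs

Let $\mathcal G_t$ be generated by $Z$, the non-null signs and $y_1,\dots,y_t$. Given $\mathcal G_t$, the hidden null signs are independent and retain their conditional laws from A1. Indeed, the event that specified hypotheses were revealed with specified signs depends only on $Z$ and those signs. We regard the analyst's choices as defined through step $n$, whether or not the rule has stopped.

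### A.1. Proof of Proposition 1

Take $n_0$ nulls with fair signs and $n_1=\lceil n_0/\alpha\rceil$ non-nulls with positive signs. Let $L=\lceil1/\alpha\rceil$. The analyst reveals nulls until $L$ consecutive signs are positive, then all the non-nulls, and then the remaining nulls. Such a run occurs with probability at least $1-(1-2^{-L})^{\lfloor n_0/L\rfloor}$, which tends to one as $n_0\to\infty$.

On this event, the ranking begins with at most $n_0$ nulls. These are followed by the non-nulls, ending at some rank $k_0$, and then by $L$ positive nulls. Since $\alpha n_1\ge n_0$, we have $S_k\ge S_{k_0}$ for all $k\le k_0$. Also,
$$\min_jS_j\le S_{k_0}-\alpha L\le S_{k_0}-1.$$
Both filters therefore choose $\hat k>k_0$, and every hypothesis ranked after $k_0$ is null. $\square$

### A.2. Proof of Theorem 1

*Sufficiency.* Let $h_t=1(I_t\in\mathcal H_0)$. The variables $h_t$, $w_t$ and $\beta_t$ are $\mathcal G_{t-1}$-measurable. When $h_t=1$, we have $\mathbb E(a_t\mid\mathcal G_{t-1})\le\mathbb E(d_t\mid\mathcal G_{t-1})$. Hence
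$$\mathrm{bFDR}=\mathbb E\sum_th_tw_ta_t\le\mathbb E\sum_th_t\{(w_t-\beta_t)a_t+\beta_td_t\}\le\alpha.$$
The last step uses (1) and the nonnegativity of each summand. Taking $\beta_t=w_t$ gives (2).

*Necessity.* For a sign string $y$ of length less than $n$, let $w(y)$ be the next stake, and let $y+$ and $y-$ be its two extensions. Set $v=0$ on strings of length $n$, and define recursively
$$v(y)=\max\Big\{v(y+),\ v(y-),\ \frac{w(y)+v(y+)+v(y-)}2\Big\}.\tag{4}$$

Consider $3n$ hypotheses: $n$ positive non-nulls, $n$ negative non-nulls and $n$ nulls with independent fair signs. After seeing $y$, the analyst picks from the first, second or third group according to which term attains the maximum in (4). By backward induction, the resulting bFDR is $v(\emptyset)$. Validity gives $v(\emptyset)\le\alpha$.

Set $\beta(y)=\min\{w(y),v(y)-v(y-)\}$, which lies in $[0,w(y)]$ by (4). Then $\beta(y)\le v(y)-v(y-)$. The first and third terms of (4) also give
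$$w(y)-\beta(y)=\max\{0,w(y)-v(y)+v(y-)\}\le v(y)-v(y+).$$
Thus each summand in (1) is at most the decrease of $v$ at that step. The sum is at most $v(\emptyset)\le\alpha$. $\square$

### A.3. Proof of Proposition 2

Withholding the list cannot increase the bFDR. Let $V^+$ and $V^-$ count the positive and negative null signs still hidden after step $K$. When the list is reported, $N\ge V^-$ gives
$$\frac{|\mathcal R\cap\mathcal H_0|}{|\mathcal R|}\le\frac q{1+\alpha}\Big\{\frac{V^+}{1+V^-}+1(I_K\in\mathcal H_0)\Big\}.$$

The event $\{K=t\}$ is determined by $\mathcal G_t$ and $U$. Given these, if $k$ nulls remain hidden, $V^+$ is stochastically dominated by $X\sim\mathrm{Bin}(k,1/2)$. The function $v/(1+k-v)$ is increasing in $v$. As in Barber & Candès (2015),
$$\mathbb E\frac X{1+k-X}=2^{-k}\sum_{v=1}^k\binom k{v-1}\le1.$$
Summing over $t$ yields $\mathrm{FDR}\le q(1+\mathrm{bFDR})/(1+\alpha)\le q$. $\square$

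### A.4. Proof of Proposition 3

Continue the recursions through step $n$. The stakes are $w_t=\min\{A_t+B_t,(1-M_{t-1})_+\}$.

Both accounts are nonnegative. Moreover, $\sum_t\delta_t\le\theta\eta/2$ and $n\delta\le\eta/2$. For every $T$, telescoping gives
$$\sum_{t\le T}A_tx_t=\theta^{-1}\Big(A_{T+1}-\sum_{t\le T}\delta_t\Big)\ge-\frac\eta2,\qquad \sum_{t\le T}B_tx_t=B_{T+1}-T\delta\ge-\frac\eta2.$$
Adding these, $\sum_{t\le T}(A_t+B_t)d_t\le(\alpha-\eta)M_T+\eta$.

Take the largest $T\le n$ with $M_T<1$. If $T<n$, then $y_{T+1}=1$ and all stakes after step $T+1$ vanish. In either case,
$$\sum_tw_td_t\le(\alpha-\eta)M_T+\eta\le\alpha.\qquad\square$$

### A.5. Proof of Theorem 2

Enlarging $C$, we may assume $n\ge8$, so that $\theta\le1/2$. We use $1\le\theta^2\ell\le2$ and $\ell/n\ge\theta$.

The conditional mean of $x_t$ lies in $[\mu_t-\eta,\mu_t]$, and $x_t$ has range at most two. By the maximal Azuma–Hoeffding inequality, within one block the centred partial sums reach $s>0$ with probability at most $\exp\{-s^2/(2\ell)\}$. The same bound holds for $-s$.

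Let block $g$ contain $t^*$. Take an integer $k\ge k_0+b/\ell$, where $k_0\ge\max(2,2/\kappa)$ is fixed below and depends only on $\alpha$ and $\kappa$.

*Stopping early.* In block $g-j$ with $j\ge k$, we have $t^*-t\ge(j-1)\ell\ge\max(b,j\ell/2)$. By (3), the conditional means in this block sum to at most $-\kappa j\ell^{1/2}/2$. The block is therefore favourable with probability at most $e^{-\kappa^2j^2/8}$.

Let $E_k$ be the event that some block with index at most $g-k$ is favourable. Then $\mathbb P(E_k)\le Ce^{-ck^2}$. Outside $E_k$, we have $A_t=0$ for all $t\le t^*-k\ell$.

For $t\le t^*-b$, the conditional mean of $x_t$ is nonpositive, so $\mathbb EB_t\le n\delta$. Since $U$ is uniform and independent,
$$\mathbb P\Big(\sum_{t\le t^*-b}B_ta_t\ge U\Big)\le n^2\delta\le n^{-2}.\tag{5}$$
Consequently, $\mathbb P(K\le t^*-k\ell)\le Ce^{-ck^2}+n^{-2}$.

*Stopping late.* We bound $\mathbb P\{K>t^*+(k+3)\ell\}$. It is zero unless $t^*+(k+3)\ell\le n$. In that case, blocks $g+k$, $g+k+1$ and $g+k+2$ are complete. Throughout these blocks, the conditional mean of $x_t$ is at least $\kappa k\theta/2-\eta\ge\kappa k\theta/4$.

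Put $s=\kappa k\ell^{1/2}/16$. Except with probability $3e^{-\kappa^2k^2/512}$, all centred partial sums within these blocks exceed $-s$. On that event, each block has total at least $3s$, and all its partial sums are at least $-s$. In particular, all three blocks are favourable.

Outside $E_k$, block $g+k$ is at most the $2k$th favourable block. It therefore produces a deposit of at least $\theta\eta/(12k^2)$. Using $\log(1+u)\ge u-u^2$ for $u\ge-1/2$, every $t$ in block $g+k+2$ satisfies
$$A_t\ge\frac{\theta\eta}{12k^2}\exp(2\theta s-2\theta^2\ell)\ge\frac{\theta\eta}{12k^2}e^{\kappa k/8-4}.$$
A favourable block contains at least $\ell/2$ positive signs. This block therefore increases $M_t$ by at least
$$\frac{\ell\theta\eta}{24k^2}e^{\kappa k/8-4}\ge\frac{\alpha}{48k^2}e^{\kappa k/8-4}.$$
Choose $k_0$ so that this is at least one for all $k\ge k_0$. The algorithm has then stopped by the end of block $g+k+2$, which precedes $t^*+(k+3)\ell$.

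Combining the two parts, for every integer $k\ge k_0+b/\ell$,
$$\mathbb P\{|K-t^*|>(k+3)\ell\}\le Ce^{-ck^2}+n^{-2}.$$
Since $|K-t^*|\le n$, integrating this tail bound proves the theorem. $\square$

### A.6. Proof of Corollary 1

At step $t$, the largest hidden value is at least $\lambda_t$, so $\lambda_{I_t}\ge\lambda_t-\varepsilon$. Each earlier choice was made while $I_t$ was hidden, and so has value at least $\lambda_{I_t}-\varepsilon$. Thus at least $t$ hypotheses have values that large, which gives $\lambda_t\ge\lambda_{I_t}-\varepsilon$. Hence $|\lambda_{I_t}-\lambda_t|\le\varepsilon$.

Here $\mu_t=(\alpha-\lambda_{I_t})/(1+\lambda_{I_t})$. Condition (3) therefore holds with
$$t^*=\lceil n\tau\rceil,\qquad \kappa=\kappa_1/4,\qquad b=2+2n\varepsilon/\kappa_1.$$

Put $D=\max(|K-t^*|,b)$. The algorithm and the Bayes rule can disagree about $I_t$ only if $|t-t^*|\le D$. For such $t$,
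$$|\lambda_{I_t}-\alpha|\le\kappa_2(D+1)/n+\varepsilon\le CD/n.$$
The regret is at most $C\,\mathbb ED^2/n$, and Theorem 2 completes the proof. $\square$

### A.7. Proof of Theorem 3

Put $h=n^{-1/3}$ and take $n$ large. Constants $c,C>0$ may change from line to line. A tilde denotes a perturbed model, and $\Lambda$ is the likelihood ratio of the observations under the perturbed and original models.

*(i)* Define
$$\tilde\lambda(u)=\lambda(u)+\kappa_1(h-|u-\tau|)_+.$$
This function is non-increasing, Lipschitz uniformly in $n$, and takes values in $(0,1]$. The perturbed model satisfies A1 conditionally on the null indicators. Averaging the rule's guarantee over these indicators gives
$$\tilde{\mathbb E}\{\tilde\lambda(K/n)1(K\le n)\}\le\alpha.$$

Let $D=(K/n-\tau)_+$. We claim that
$$\tilde\lambda(K/n)1(K\le n)\ge\alpha+\kappa_1h-CD.$$
For $K\le n$, this follows from monotonicity and the Lipschitz bound. For $K=n+1$, it follows from $D\ge1-\tau$, after enlarging $C$. Thus $\tilde{\mathbb E}D\ge ch$.

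The perturbation changes at most $2nh+1$ sign probabilities, each by at most $\kappa_1h$. These probabilities are bounded away from zero and one. Hence $\mathbb E\Lambda^2\le\exp(Cnh^3)\le C$. By the Cauchy–Schwarz inequality,
$$\mathbb ED^2\ge\frac{(\tilde{\mathbb E}D)^2}{\mathbb E\Lambda^2}\ge ch^2.\tag{6}$$

Let $t^*=\lceil n\tau\rceil$ and $G_k=\sum_{j=1}^kj\,a_{t^*+j}$. The regret is at least $(\kappa_1/n)\,\mathbb EG_J$, where $J=(K-1-t^*)_+$. Each sign is positive with probability at least $1/2$, so Hoeffding's inequality gives $\mathbb P(G_k<k^2/8)\le e^{-k/32}$. Therefore
$$\mathbb EG_J\ge\frac{\mathbb EJ^2}8-\sum_{k\ge1}k^2e^{-k/32}\ge cn^{4/3},$$
by (6) and $J\ge nD-2$. This proves (i).

*(ii)* Put $\kappa=|f'(\tau)|/2$ and
$$\tilde f(u)=f(u)+\kappa(h-|u-\tau+2h|)_+-\kappa(h-|u-\tau|)_+.$$
This is a non-increasing density. It is at least $\pi_0$, because $f\ge\pi_0$ and $f(\tau)=\pi_0/\alpha>\pi_0$. It therefore defines an allowed two-groups model. Its local false discovery rate is non-decreasing, uniformly Lipschitz near $\tau$, and at least $\alpha+ch$ at $\tau$.

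Let $T$ be the largest rejected $p$-value, with $T=0$ if there is none, and put $D=(\tau-T)_+$. As in (i), the largest perturbed local false discovery rate among the rejections is at least $\alpha+ch-CD$. Also,
$$\mathbb E\Lambda^2=\Big\{1+\int(\tilde f-f)^2/f\Big\}^n\le\exp(Cnh^3).$$
So (6) holds again.

For $j\ge0$, consider the intervals $(\tau-2^{j+1}n^{-1/2},\tau-2^jn^{-1/2}]$ that lie in $(0,\tau)$. By the Chernoff bound and $f\ge\pi_0$, with probability at least $1-1/n$ every such interval contains at least $\pi_02^jn^{1/2}/2$ of the $p$-values. Moreover, $\alpha-\mathrm{lfdr}(\tau-u)\ge cu$ for $0<u<\tau$.

On this event, suppose that $D\ge2n^{-1/2}$, and take the largest $j$ with $2^{j+1}n^{-1/2}\le D$. No $p$-value in that interval is rejected, and together they contribute at least $c4^j\ge cnD^2/16$ to the regret. The remaining cases contribute at most five to $n\mathbb ED^2$. The regret is thus at least $c(n\mathbb ED^2-5)$, and (6) proves (ii). $\square$

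### A.8. Proof of Theorem 4

*(i)* Let $p=\min_{\nu\le n-L}\mathbb P_\nu(K\le\nu+L)$ and $J=\lceil p2^L\rceil$. We may assume $p>0$. Note that $JL\le n$.

Take $n$ nulls with fair signs and $n$ positive non-nulls. The analyst reveals nulls in blocks of length $L$. After the first all-positive block, or after $J$ blocks if there is none, she reveals only non-nulls.

For $j=0,\dots,J-1$, let $F_j$ be the event that block $j+1$ is the first all-positive block. On $F_j$, every sign after step $jL$ is positive. Comparing the probabilities of individual sign sequences,
$$\begin{aligned}\mathbb P\{F_j,\ K\le(j+1)L\}&=2^{-L}\,\mathbb P_{jL}\{K\le(j+1)L,\ \text{none of the first }j\text{ blocks is all positive}\}\\&\ge2^{-L}(p-j2^{-L}).\end{aligned}$$
These events are disjoint, and on each of them $I_K$ is null. With $\gamma=J2^{-L}$, validity gives
$$\alpha\ge\gamma p-\frac{\gamma^2}2=\frac{p^2-(\gamma-p)^2}2\ge\frac{p^2-4^{-L}}2.$$
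This proves (i).

*(ii)* Stake nothing until the first run of $L'$ positive signs is complete. Then stake $\min(\alpha,1-\sum_{s<t}w_sa_s)$ at each step, up to and including the next negative sign. Stake nothing afterwards. At most one stake is charged, so (2) holds.

Under $\mathbb P_\nu$, a run is completed within the first $\nu$ steps with probability at most $n2^{-L'}\le1/\log_2n$. Otherwise, staking begins after step $\nu$ and by step $\nu+L'+1$, unless the horizon is reached first. All signs from then on are positive, so $\lceil1/\alpha\rceil$ stakes suffice to stop. If the horizon is reached first, $K=n+1$ satisfies the same bound.

*(iii)* Since $\alpha-\eta\ge\alpha/2$, we have $B_{\nu+2+j}\ge\delta(1+\alpha/2)^j$ within the horizon. Thus $K\le\nu+C\log n$ surely.

During the first $\nu$ steps, $x_t$ has conditional mean at most $-1/4$. A complete block in that period is favourable with probability at most $e^{-\ell/32}$, and the argument for (5) applies with $\nu$ in place of $t^*-b$. Hence
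$$\mathbb P_\nu(K\le\nu)\le ne^{-\ell/32}+n^{-2}.$$
It follows that $\mathbb E_\nu(\nu+1-K)_+$ is bounded uniformly in $n$ and $\nu$, which proves (iii). $\square$
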